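\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\setenumerate[1]{label={\rm(\arabic*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hh}{\mathbb{H}^2}
\newcommand{\PSL}{\widetilde{\mathrm{PSL}}_2(\R,\tau)}
\newcommand{\gh}{\widehat{\gamma}}
\newcommand{\Oh}{\widehat{\Omega}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\nb}{\overline{\nabla}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Hess}{Hess}
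\DeclareMathOperator{\Int}{int}

\begin{document}

\title{\bfseries A short construction of minimal annuli in $\PSL$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Collin, Hauswirth and Nguyen proved that two vertical planes of $\PSL$ at positive distance less than $2\ln(\sqrt2+1)$ are the asymptotic planes of a complete embedded minimal annulus. They also obtained examples with three ends and examples of Riemann type. We give a shorter proof of their theorem. The annuli are limits of compact annuli which are chosen to meet a fixed stable one, and this bounds the size of the neck. The curvature is bounded because the unit normal omits an arc of horizontal directions. Bounded and ideal quadrilaterals are treated together, and no Jenkins--Serrin theory is needed.
\end{abstract}

\section{Introduction}

The homogeneous manifold $\PSL=\mathbb{E}(-1,\tau)$ carries a Riemannian submersion $\pi$ onto the hyperbolic plane $\Hh$, whose fibers are the orbits of a unit Killing field $\xi$. For $U\subset\Hh$ we write $U\times\R=\pi^{-1}(U)$. If $\gh$ is a complete geodesic, then $\gh\times\R$ is a minimal surface, called a vertical plane.

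When $\tau=0$ the space is $\Hh\times\R$, where Pyo \cite{Pyo} and Morabito and Rodr\'iguez \cite{MR} found minimal annuli asymptotic to two vertical planes by conjugation and reflection. Daniel and Hauswirth \cite{DH} found horizontal catenoids in the Heisenberg group from a Weierstrass representation. For $\tau\neq0$ the space $\PSL$ has no mirror symmetry, and the annuli are due to Collin, Hauswirth and Nguyen \cite{CHN}. Theirs is the only proof we know, and the purpose of this article is to give a simpler one.

Let $\gh_1,\gh_2$ be two ultraparallel geodesics at distance $2a$. Let $\Oh$ be the closed ideal quadrilateral spanned by their endpoints $\widehat p_1,\widehat q_1,\widehat p_2,\widehat q_2$, listed in cyclic order. The boundary at infinity of a surface is its set of accumulation points in $\partial_\infty\Hh\times\R$, in the cylinder model of $\PSL$ over the Poincar\'e disk.

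\begin{thm}[{\cite[Theorem 1.2]{CHN}}]\label{main}
If $0<\dist(\gh_1,\gh_2)<2\ln(\sqrt2+1)$, then $\Oh\times\R$ contains complete embedded minimal annuli $\Sigma_1,\Sigma_2,\Sigma_3$ with the following boundaries.
\begin{enumerate}[label={\rm\alph*)}]
\item $\Sigma_1$ has no boundary, and its boundary at infinity is $\{\widehat p_1,\widehat q_1,\widehat p_2,\widehat q_2\}\times\R$.
\item $\partial\Sigma_2=\{p_1\}\times\R$ with $p_1\in\gh_1$, and the boundary at infinity is $\{\widehat q_1,\widehat p_2,\widehat q_2\}\times\R$.
\item $\partial\Sigma_3=\{p_1,p_2\}\times\R$ with $p_i\in\gh_i$, and the boundary at infinity is $\{\widehat q_1,\widehat q_2\}\times\R$ or $\{\widehat q_1,\widehat p_2\}\times\R$, as one prefers.
\end{enumerate}
Each of them has compact intersection with $\gh\times\R$ whenever $\gh$ is ultraparallel to $\gh_1$ and $\gh_2$. Outside a compact set, each is a normal graph over a domain of $(\gh_1\cup\gh_2)\times\R$, of a function which tends uniformly to zero at infinity.

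Let $\sigma_i$ be the rotation of angle $\pi$ about $\{p_i\}\times\R$. Then $\widetilde\Sigma_2=\Sigma_2\cup\sigma_1\Sigma_2$ is a complete embedded minimal surface of genus zero, with three ends asymptotic to vertical planes. The orbit $\widetilde\Sigma_3$ of $\Sigma_3$ under $\langle\sigma_1,\sigma_2\rangle$ is a complete embedded singly periodic minimal surface of genus zero, with countably many such ends. Moreover $\Sigma_2=\widetilde\Sigma_2/\sigma_1$ and $\Sigma_3=\widetilde\Sigma_3/\langle\sigma_1,\sigma_2\rangle$.
\end{thm}

The hypothesis means that $0<\sinh a<1$. Define $m>0$ by $\tanh m=\sinh a$, and let $\gamma_i'\subset\gh_i$ be the segment of length $2m$ centered on the common perpendicular. In b) and c) one may take any $p_i$ such that the half-geodesic from $p_i$ to the prescribed endpoint of $\gh_i$ contains $\gamma_i'$. These are the points used in \cite[Section 5]{CHN}. All three cases follow from one statement.

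\begin{thm}\label{general}
For $i=1,2$, let $\gamma_i\subset\gh_i$ be a closed segment, a closed half-geodesic, or the whole geodesic. Suppose that some compact convex quadrilateral $\Omega^0$, with consecutive sides $\gamma_1^0,\eta_+,\gamma_2^0,\eta_-$ and $\gamma_i^0\subset\gamma_i$, satisfies
\begin{equation}\label{hyp}
\ell(\gamma_1^0)+\ell(\gamma_2^0)>\ell(\eta_+)+\ell(\eta_-),
\end{equation}
where $\ell$ denotes length. Then there is a properly embedded minimal surface $\Sigma\subset\Oh\times\R$ with boundary $(\partial\gamma_1\cup\partial\gamma_2)\times\R$, homeomorphic to the connected sum of $\gamma_1\times\R$ and $\gamma_2\times\R$. Outside a compact set, $\Sigma$ is a normal graph over the complement of a compact subset of $(\gamma_1\cup\gamma_2)\times\R$. The graph function and its gradient tend uniformly to zero at infinity.
\end{thm}

We keep the plan of \cite{CHN}, which is to take a limit of compact annuli bounded by two tall rounded rectangles. We also take from that paper the use of the Douglas criterion and of degree theory, the idea of counting horizontal points, and the flux argument of Proposition~\ref{flux}. The use of an outermost annulus and of the vanishing of the total degree goes back to Meeks and White \cite{MW}. Three changes shorten the proof.

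First, we compute the degree of the annuli which avoid a fixed stable annulus, and deduce that some annulus meets it (Proposition~\ref{exist}). This bounds the neck uniformly in both dimensions of the rectangles. It replaces the study of Scherk type limits and of their Jacobi fields, and the second round of estimates for ideal domains. The count has the pattern of Amann's three solutions theorem \cite{Amann}; a general degree for compact, relatively open families of minimal submanifolds is developed by White in \cite{White26}. We then slide the stable annulus, as in the dragging lemma of Collin, Hauswirth and Rosenberg \cite{CHR}.

Second, we show that the \emph{oriented} normal omits an arc (Lemma~\ref{rado}). This replaces the count of tangencies with three minimal foliations. Curvature estimates which combine Rad\'o's argument with Osserman's theorem are well known; see \cite[Section 4]{HW}, and \cite{HMW} for the general theory of such tangencies.

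Third, the only other comparison functions we need come from one elliptic equation (Lemma~\ref{mp}). It replaces the Jenkins--Serrin graphs and the invariant surfaces used as barriers in \cite{CHN}.

Section~\ref{s2} contains the preliminaries and Section~\ref{s3} the curvature estimate. The compact annuli are constructed in Section~\ref{s4} and described in Section~\ref{s5}. The two theorems are proved in Section~\ref{s6}.

\section{Compact minimal surfaces in $\PSL$}\label{s2}

\subsection{The ambient manifold}

We use Fermi coordinates $(x,y)$ on $\Hh$ along the common perpendicular of $\gh_1$ and $\gh_2$. Then $\PSL$ is $\R^3$ with the metric
\[
\cosh^2y\,dx^2+dy^2+\omega^2,\qquad \omega=dz+2\tau\sinh y\,dx .
\]
Indeed $d\omega$ is $-2\tau$ times the area form, as in the cylinder model, so the height functions of the two models differ by a function on $\Hh$. We have $\xi=\partial_z$ and $\nb_X\xi=\tau X\times\xi$ for a suitable orientation \cite{Daniel}. We denote by $\T_s$ the translation $z\mapsto z+s$, and we set
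\[
P_1=\gh_1\times\R=\{x=-a\},\qquad P_2=\gh_2\times\R=\{x=a\}.
\]
On each plane $\{x=c\}$, the coordinates $(y,z)$ are Euclidean. The signed distances $d_i$ to $P_i$, positive between the two planes, and the quadrilateral $\Oh$ are given by
\begin{equation}\label{formulas}
\begin{gathered}
\sinh d_1=\sinh(a+x)\cosh y,\qquad \sinh d_2=\sinh(a-x)\cosh y,\\
\Oh=\{|x|\le a,\ \cosh a\,\tanh|y|\le\cosh x\}.
\end{gathered}
\end{equation}
On $\Oh$ we have $\cosh a-\cosh x\le 2e^{-2|y|}\cosh a$, hence $a-|x|\le Ce^{-2|y|}$. So $d=\min(d_1,d_2)$ satisfies
\begin{equation}\label{cusp}
d\le Ce^{-|y|}\quad\text{on }\Oh\times\R .
\end{equation}

The levels $\{z=c\}$ are minimal, because the isometry $(x,y,z)\mapsto(2x_0-x,y,2c-z)$ fixes the line $\{x=x_0,z=c\}$, preserves the level and reverses its normal. The orthonormal coframe $(\cosh y\,dx,dy,\omega)$ has bounded structure functions, and $dz=\omega-2\tau\tanh y\,(\cosh y\,dx)$. Hence $z$ has bounded gradient and Hessian. So does the signed distance to any vertical plane.

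\subsection{The maximum principle}

On a minimal surface, $N$ denotes a unit normal, $A$ the second fundamental form, and $\nabla,\Delta$ the intrinsic operators. We use freely the strong maximum principle, Hopf's boundary lemma and Schwarz reflection. We also use that two distinct minimal surfaces, tangent at an interior point, cut each other near that point into $2k\ge4$ sectors lying on alternate sides.

We call $f$ \emph{linear} if it is the hyperbolic sine of the signed distance to a vertical plane, or if it is $F=\cosh x\cosh y\ge1$. These functions are lifts of linear coordinates of the hyperboloid model of $\Hh$.

\begin{lem}\label{mp}
There is $\varepsilon=\varepsilon(\tau)>0$ such that the following holds for every compact minimal surface $S$ with piecewise smooth boundary.
\begin{enumerate}
\item Let $f$ be linear and $\psi=\lambda e^{\varepsilon z}+\mu e^{-\varepsilon z}$ with $\lambda,\mu\ge0$. Then $f-\psi$ has no positive local maximum in the interior of $S$. In particular, if $f\le\psi$ on $\partial S$, then $f\le\psi$ on $S$.
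\item Suppose that $\pi(S)$ lies in a compact set $K$. Then $\Area(S)\le C_K\,\ell(\partial S)$. If moreover $\chi(S)\ge0$, then $\int_S|A|^2$ is bounded in terms of $K$ and of the length and total curvature of $\partial S$.
\end{enumerate}
\end{lem}

\begin{proof}
For a horizontal vector $X$, the ambient Hessian of a linear function satisfies $\Hess f(X,X)=f|X|^2$, $\Hess f(X,\xi)=-\tau\,df(X\times\xi)$ and $\Hess f(\xi,\xi)=0$. With $\nu=\langle N,\xi\rangle$, its trace on $S$ is
\[
\Delta f=2f-\Hess f(N,N)=(1+\nu^2)f+2\tau\nu\,df(N\times\xi).
\]
The vector $2\nu\,N\times\xi$ is tangent to $S$ and has length at most $1$. Therefore
\begin{equation}\label{sub}
\Delta f\ge f-|\tau|\,|\nabla f|\quad\text{where }f\ge0 .
\end{equation}

(1) Since $z$ has bounded gradient and Hessian, $\Delta\psi+|\tau||\nabla\psi|\le\psi$ if $\varepsilon$ is small. At a positive local maximum of $f-\psi$ we have $\nabla f=\nabla\psi$. Then \eqref{sub} gives $\Delta(f-\psi)\ge f-\psi>0$, which is absurd.

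(2) With $k=1+\tau^2$, inequality \eqref{sub} gives $\Delta e^{kF}\ge ke^{kF}(1-|\tau||\nabla F|+k|\nabla F|^2)\ge 3/4$. Integration over $S$ bounds the area. The last assertion follows from the Gauss equation and the Gauss--Bonnet formula, since the ambient curvature is bounded.
\end{proof}

Thus, if $Q$ is a vertical plane, every component of $S\setminus Q$ meets $\partial S$. The same is true if $Q$ is a level of $z$, because these levels form a minimal foliation.

\begin{rem}\label{conv}
We recall some standard facts on convergence. Minimal surfaces with bounded second fundamental form and smoothly converging boundaries subconverge as pointed immersed surfaces, smoothly up to the boundary. If they are compact, connected and of bounded area, their intrinsic diameters are bounded and the limit has their topological type. If they are embedded, two interior sheets of the limit through one point cannot cross, so they coincide. Hence a complete connected limit whose interior avoids the image of its boundary is a covering of its image. It is injective as soon as one point has a single preimage.
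\end{rem}

\section{Tangent planes and curvature estimate}\label{s3}

\begin{deff}
An \emph{admissible annulus} of half-width $b\ge a$ is a smooth compact embedded minimal annulus $\Sigma$ bounded by smooth convex Jordan curves $\Gamma^1\subset\{x=-b\}$ and $\Gamma^2\subset\{x=b\}$.
\end{deff}

The interior of $\Sigma$ lies in $\{|x|<b\}$, and $\Sigma$ is transverse to both planes by Hopf's lemma. Together with the planar disks $D^i$ bounded by $\Gamma^i$, it forms a sphere, which bounds a compact region $W(\Sigma)$. We let $N$ point out of $W(\Sigma)$. In this section, $P_i$ is the plane containing $\Gamma^i$ and $d_i$ is the distance to it.

\subsection{Vertical tangent planes}

\begin{lem}\label{rado}
Let $Q$ be a vertical plane tangent to an admissible annulus $\Sigma$ at a point $p$, possibly on the boundary. If $Q$ is disjoint from $P_i$, then $N(p)$ points to the side of $Q$ which contains $P_i$.
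\end{lem}

\begin{proof}
Take $i=2$ and write $W=W(\Sigma)$. Let $H^-\supset P_2$ and $H^+$ be the two open sides of $Q$, and suppose that $N(p)$ points into $H^+$.

If $p\in\Gamma^1$, then $Q\cap P_1$ is the tangent line of $\Gamma^1$ at $p$. The inner conormal of $D^1$ has negative scalar product with $N(p)$, so $D^1\subset\overline{H^-}$ by convexity. Hence $\Sigma\subset\overline{H^-}$, and the tangency at $p$ contradicts Hopf's lemma.

Now let $p$ be an interior point. The set $\partial\Sigma\cap H^+=\Gamma^1\cap H^+$ is connected by convexity, so $\Sigma\cap H^+$ is connected. Near $p$, the sectors of $\Sigma\setminus Q$ lie alternately in $H^+$ and $H^-$. Join two of them by an arc in $\Sigma\cap H^+$, and close it up through $p$. This Jordan curve lies on the sphere $\partial W$, avoids $H^-$, and has a sector of $\Sigma\cap H^-$ on each side. Thus two sectors belong to distinct components $S'$ and $S''$ of $\partial W\cap H^-$.

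The surface $S'$ is properly embedded in $H^-\simeq\R^3$, so it separates $H^-$ into two components. One is adjacent to $S'$ from inside $W$, and the other from outside. Near $p$, the surface $\Sigma$ is a graph over $Q$, and $W$ lies on the side of this graph which faces $H^-$. So the two sectors are joined by a short path through $H^-\cap\Int W$, and $S''$ lies in the first component.

On the other hand, both $S'$ and $S''$ meet $\partial\Sigma$. From such points we can step out of the slab $\{|x|\le b\}$, go up vertically, and pass above $W$, all within $H^-$. This joins $S'$ to $S''$ through $H^-\setminus W$. So $S''$ lies in the second component, a contradiction.
\end{proof}

\begin{cor}\label{arc}
Let $\Sigma$ be admissible and $\theta_0=\arcsin\tanh(a/2)$.
\begin{enumerate}
\item The function $x$ has no critical point on $\Sigma$. In particular, the \emph{waist} $\Sigma\cap\{x=0\}$ is a Jordan curve which cuts $\Sigma$ into two annuli.
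\item Where $d_i\ge a/2$, the normal $N$ is never a horizontal vector at an angle less than $\theta_0$ from $\nb d_i$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) A plane $\{x=c\}$ with $|c|<b$ separates $P_1$ from $P_2$, and $N$ cannot point to both sides.

(2) The angle of parallelism at distance $t$ in $\Hh$ is $\pi/2-\arcsin\tanh t$. So the vertical plane orthogonal to such a vector misses $P_i$, while the vector points away from $P_i$.
\end{proof}

\subsection{Curvature estimate}

We use two classical theorems on complete connected minimal surfaces without boundary in $\R^3$.
\begin{itemize}
\item (Osserman \cite[\S8]{Oss}) If the Gauss map omits a set of positive capacity, for instance an arc, then the surface is a plane.
\item (L\'opez--Ros \cite{LR}) If the surface is embedded, of genus zero and of finite total curvature, then it is a plane or a catenoid.
\end{itemize}

\begin{prop}\label{curv}
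Let $\Sigma_k$ be admissible annuli, let $p_k\in\Sigma_k$, and let $B_k$ be the ambient ball of fixed radius $r>0$ about $p_k$. Then $|A|(p_k)$ is bounded in each of the following cases.
\begin{enumerate}
\item For each $k$, the set $\partial\Sigma_k\cap B_k$ is empty or contained in one vertical line.
\item The points $p_k$ are bounded, the curves $\partial\Sigma_k$ converge smoothly on compact sets, with multiplicity one, to an embedded curve, and $\int_{\Sigma_k\cap B_k}|A|^2$ is bounded.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $|A|(p_k)\to\infty$. Let $q_k$ maximize $|A|\dist(\cdot,\partial B_k)$ on $\Sigma_k\cap B_k$, and dilate by $|A|(q_k)$ about $q_k$. A subsequence converges to a complete, connected, non-flat minimal surface $M$ in $\R^3$, whose boundary is empty or one straight line. In the latter case, let $M^*$ be the extension of $M$ by Schwarz reflection.

Since $d_1+d_2\ge2a$, we may assume that $d_i(q_k)\ge a$ for a fixed $i$. The fields $\nb d_i$ and $\xi$ become constant in the limit, so the directions excluded by Corollary~\ref{arc}(2) converge to an open arc $\alpha$ of the equator of $\mathbb{S}^2$. The Gauss map of $M$ is a nonconstant conformal map, so it has nonzero local degree at each interior point. Any value it takes in the interior is therefore taken by the normals of $\Sigma_k$ near $q_k$, for large $k$, when these are read in the frame $(\nb d_i,\xi\times\nb d_i,\xi)$. Hence the interior of $M$ omits $\alpha$. If $\partial M=\emptyset$, this contradicts Osserman's theorem.

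Suppose that $\partial M\neq\emptyset$ in case (1). Along the vertical boundary, the normals of $\Sigma_k$ are horizontal and outside the excluded open arc, so $\partial M$ omits $\alpha$ too. Reflection about a vertical line acts on the Gauss map by the symmetry through the equator. Thus $M^*$ omits $\alpha$, which is again impossible.

Suppose that $\partial M\neq\emptyset$ in case (2). Then $M$ has genus zero and finite total curvature. It lies in a half-space whose boundary plane contains $\partial M$, and its interior avoids this plane. By Remark~\ref{conv}, $M$ is embedded. The two halves of $M^*$ lie in opposite half-spaces and are glued along a single line, so $M^*$ is embedded and of genus zero. By the theorem of L\'opez and Ros it is a catenoid. But a catenoid contains no line.
\end{proof}

\begin{cor}\label{compact}
If the boundaries of admissible annuli $\Sigma_k$ converge smoothly to a pair of smooth Jordan curves, then a subsequence of $\Sigma_k$ converges smoothly to an admissible annulus.
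\end{cor}

\begin{proof}
The annuli stay in a compact set by the maximum principle. Lemma~\ref{mp}(2) bounds their area and total curvature, and Proposition~\ref{curv}(2) bounds $|A|$. The interior of a limit annulus avoids the two boundary planes by the maximum principle, so Remark~\ref{conv} shows that it is embedded.
\end{proof}

\section{Minimal annuli bounded by two convex curves}\label{s4}

From now on we assume \eqref{hyp}. We identify $\gamma_i$ and $\gamma_i^0$ with intervals $I_i$ and $J_i^0$ of the coordinate $y$.

\subsection{A stable annulus}

\begin{thm}[{Meeks--Yau \cite[Theorem 1]{MY}, see also \cite{MYtop}}]\label{my}
Let $\Ncal\subset\PSL$ be a compact region bounded by finitely many pieces of minimal surfaces, which meet at interior angles less than $\pi$. Let $\Gamma^1,\Gamma^2\subset\partial\Ncal$ be disjoint smooth Jordan curves. Suppose that they bound an annulus in $\Ncal$ whose area is less than the infimum of the total area of two disks in $\Ncal$ spanning them (this infimum is $+\infty$ if there are no such disks). Then they bound an annulus of least area in $\Ncal$, and it is an embedded minimal surface.
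\end{thm}

For convex curves in the planes $\{x=\pm b\}$ this annulus is admissible. Indeed it is smooth up to the boundary by the classical boundary regularity theorem, and Hopf's lemma excludes boundary branch points.

\begin{lem}\label{barrier}
There are $h>0$ and an admissible annulus $\Acal^*$ of half-width $b>a$ such that $\Acal=\Acal^*\cap\{|x|\le a\}$ has the following properties.
\begin{enumerate}
\item $\Acal$ is admissible, and its boundary curves lie in the open rectangles $\Int J_i^0\times(-h,h)\subset P_i$.
\item $\Acal$ is strictly stable.
\item $\Acal$ is the only admissible annulus with boundary $\partial\Acal$ which is disjoint from $\Int W(\Acal^*)$.
\end{enumerate}
\end{lem}

\begin{proof}
In the box $\Omega^0\times[-h,h]$, the two faces over $\gamma_1^0,\gamma_2^0$ have total area $2h(\ell(\gamma_1^0)+\ell(\gamma_2^0))$. The four other faces form an annulus of area $2h(\ell(\eta_+)+\ell(\eta_-))+C$, with $C$ independent of $h$. By \eqref{hyp} we can fix $h$ so that the second number is smaller than the first.

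Choose smooth curves $C^i$ of positive curvature in the open rectangles, close to their boundaries. For $b>a$ close to $a$, move them along $\partial_x$ to the planes $\{x=\pm b\}$. Let $R$ be the box obtained by moving the vertices of $\Omega^0$ in the same way. By continuity, the annulus of $\partial R$ between the two curves has less area than the two planar disks. These disks are area minimizing, because they are calibrated by the closed form $dy\wedge\omega$. By Theorem~\ref{my}, the curves bound an admissible annulus. By Corollary~\ref{compact}, among all admissible annuli with this boundary there is one, $\Acal^*$, for which $W^*=W(\Acal^*)$ has maximal volume.

Along a sequence $b\downarrow a$, the annuli $\Acal^*$ converge smoothly to an admissible annulus, which is transverse to $P_i$. So the curves $\Acal^*\cap P_i$ converge smoothly to $C^i$, and we can fix $b$ such that (1) holds.

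Let $\Bcal$ be an admissible annulus with boundary $\partial\Acal$, disjoint from $\Int W^*$. By the maximum principle and Hopf's lemma, either $\Bcal=\Acal$, or $\Bcal$ meets $\Acal^*$ only along $\partial\Acal$, transversally. In both cases the closure $\Ncal$ of $R\setminus(W^*\cup W(\Bcal))$ has interior angles less than $\pi$. The two curves of $\partial\Acal^*$ bound an annulus in $\Ncal$. They bound no disk in $\Ncal$, because they link an arc which joins the two planes through $W^*$. Let $\Acal'\subset\Ncal$ be the annulus given by Theorem~\ref{my}. Then $W(\Acal')\supset W^*\cup W(\Bcal)$, so maximality forces $\Acal'=\Acal^*$ and $\Bcal=\Acal$. This proves (3).

Taking $\Bcal=\Acal$, we also see that $\Acal^*$ minimizes area under outward variations. Since a first eigenfunction of the Jacobi operator has a sign, $\Acal^*$ is stable. Its proper subdomain $\Acal$ is therefore strictly stable.
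\end{proof}

\subsection{Annuli which meet the stable annulus}

\begin{thm}[White \cite{White87}]\label{white}
Let $\Mcal$ be the space of $C^{3,\beta}$ minimal embeddings of a compact annulus in $\PSL$, where $0<\beta<1$, modulo the diffeomorphisms which fix the boundary pointwise. Then $\Mcal$ is a smooth Banach manifold, and the boundary map $\Pi:\Mcal\to C^{3,\beta}(\mathbb{S}^1\sqcup\mathbb{S}^1,\R^3)$ is a smooth Fredholm map of index $0$. An annulus is a regular point of $\Pi$ if and only if it has no nonzero Jacobi field vanishing on the boundary.
\end{thm}

We use Smale's degree modulo $2$ \cite{Smale} in local form. Let $\Gamma$ be a pair of smooth convex Jordan curves in $P_1$ and $P_2$, and let $X$ be open and closed in $\Pi^{-1}(\Gamma)$. It is compact by Corollary~\ref{compact}. Since Fredholm maps are locally proper, $X$ has a neighborhood $U$ such that $\Pi$ is proper on $\overline U$ and $\overline U\cap\Pi^{-1}(\Gamma)=X$. Then $\deg X\in\mathbb{Z}/2$ is the parity of the number of preimages in $U$ of any regular value close to $\Gamma$. This degree is additive, and it equals $1$ for a single regular point. If $\Gamma_t$ is a path of such pairs and $\mathcal X$ is open and closed in the compact set $\{(t,\Sigma):\Pi(\Sigma)=\Gamma_t\}$, then all the slices $\mathcal X_t$ have the same degree, because one $U$ serves for all nearby $t$.

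\begin{prop}\label{exist}
Let $\Gamma$ be a pair of smooth convex Jordan curves in $P_1$ and $P_2$, and let $s_0\ge0$. Suppose that $\Gamma$ strictly surrounds $\T_s(\partial\Acal)$ for all $|s|\le s_0$. Then $\Gamma$ bounds an admissible annulus which meets $\T_s\Acal$ for all $|s|\le s_0$.
\end{prop}

\begin{proof}
\emph{Among admissible annuli $\Sigma$ of half-width $a$ whose boundary strictly surrounds $\partial\Acal$, the condition $\Sigma\cap\Acal\ne\emptyset$ is open and closed.} It is clearly closed. If it holds, then $\Sigma$ has points in $\Int W^*$ by the maximum principle, while $\partial\Sigma$ is outside $W^*$. The same is true of nearby annuli, which therefore meet $\Acal$.

\emph{The degree of $\Pi^{-1}(\Gamma)$ is $0$.} Shrink both curves by homotheties of their planes. By Lemma~\ref{mp}(2), the area of any admissible annulus spanning them tends to $0$. But the waist is at distance at least $a$ from the boundary, so the monotonicity formula bounds the area from below. Hence small curves bound no admissible annulus.

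\emph{The annuli of $\Pi^{-1}(\Gamma)$ which avoid $\Acal$ have degree $1$.} In each plane take polar coordinates centered inside $\partial\Acal$, and let $\rho_0<\rho_1$ be the radial functions of $\partial\Acal$ and $\Gamma$. The formula $1/\rho_t=(1-t)/\rho_0+t/\rho_1$ defines a path $\Gamma_t$ of convex curves from $\partial\Acal$ to $\Gamma$, which moves outward with positive speed. As $\Acal$ is strictly stable, it is a regular point of $\Pi$. So, for small $t$, exactly one annulus $\Acal_t$ near $\Acal$ has boundary $\Gamma_t$, and it is regular. The normal velocity of $\Acal_t$ at $t=0$ is a Jacobi field. It is positive on $\partial\Acal$, hence on $\Acal$ by strict stability. Thus $\Acal_t$ avoids $\Acal^*$ for small $t>0$.

Conversely, an annulus with boundary $\Gamma_t$ which avoids $\Acal$ is disjoint from $W^*$. By Corollary~\ref{compact} and Lemma~\ref{barrier}(3), such annuli converge to $\Acal$ as $t\downarrow0$. So for small $t>0$ the only one is $\Acal_t$. Their degree is then $1$, and it stays equal to $1$ up to $t=1$.

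By additivity, some annulus $\Sigma$ with boundary $\Gamma$ meets $\Acal$. The first step, applied to $\T_{-s}\Sigma$, shows that $\Sigma$ meets $\T_s\Acal$ for all $|s|\le s_0$.
\end{proof}

\section{Minimal annuli bounded by two tall rectangles}\label{s5}

Let $J=(J_1,J_2)$ be compact intervals with $J_i^0\subset J_i\subset I_i$, and let $n\ge h+2$. Let $\Gamma^i\subset P_i$ bound a smooth convex disk which contains $J_i\times[1-n,n-1]$ and is contained in $J_i\times[-n,n]$. It consists of two vertical \emph{sides} and two \emph{caps}. For fixed $J$, we take the caps independent of $n$ up to vertical translation. Proposition~\ref{exist} gives an admissible annulus $\Sigma=\Sigma_{J,n}$ with this boundary, such that
\begin{equation}\label{meets}
\Sigma\cap\T_s\Acal\neq\emptyset\qquad\text{for }|s|\le n-1-h .
\end{equation}
By the maximum principle, $\Sigma\subset\Oh\times[-n,n]$. We set $\Sigma'=\Sigma\cap\{|z|\le n-2\}$.

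\subsection{The size of the neck}

In this subsection all constants are independent of $J$ and $n$. The distances between the four sides are bounded from below, so Proposition~\ref{curv}(1) gives
\begin{equation}\label{unif}
|A|\le C\quad\text{on }\Sigma\cap\{|z|\le n-3/2\}.
\end{equation}

\begin{lem}\label{flat}
There are $r_0,\delta_0,C>0$ with the following property. Let $p\in\Sigma'$, and suppose that $d\le\delta\le\delta_0$ on the intrinsic ball of radius $r_0$ about $p$. Then $x(p)\ne0$, $|\nabla d|(p)\le C\sqrt\delta$, and the angle between $\partial_x$ and $T_p\Sigma$ is at least $1/C$.
\end{lem}

\begin{proof}
Take $r_0$ so small that \eqref{unif} holds on the ball, and $\delta_0<\min(a,r_0^2)$. Then the ball avoids $\{x=0\}$, and $d=d_i$ on it for one $i$. If the ball meets a side, extend it by reflection, which changes $d_i$ into $-d_i$. Along each geodesic of length $r_0$ from $p$, we have $|d_i|\le\delta$ and $|d_i''|\le C$. Taylor's formula at distance $\sqrt\delta$ gives the gradient bound. Finally, $|\partial_x|\le\sqrt{1+4\tau^2}\cosh y$, while $|\partial_xd_i|\ge\cosh y/\cosh d_i$ by \eqref{formulas}. This bounds the angle from below if $\delta_0$ is small.
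\end{proof}

We call such a point $p$ \emph{graphical}. There $(y,z)$ are local coordinates on $\Sigma$, so $y$ is strictly monotone along the level curve of $z$. By \eqref{cusp} we can fix $Y$ such that all points of $\Sigma'$ with $|y|\ge Y$ are graphical. We also require that $(-Y,Y)$ contain $J_i^0$ and the finite endpoints of $I_i$, and that $|y|<Y$ on $\Oh\cap\{x=0\}$.

We call \emph{cusps} the four sets $\{\pm x>0,\ \pm y\ge Y\}$. Each contains at most one side. A level curve of $z$ in $\Sigma'$ which enters a cusp can be followed in the direction of increasing $|y|$, and it ends on a side contained in that cusp.

\begin{prop}\label{neck}
The oscillation of $z$ on the waist of $\Sigma$ is at most a constant $H$.
\end{prop}

\begin{proof}
We first show that $z$ has at most two critical values in $(2-n,n-2)$. Let $t$ be a regular value in this interval. Each of $\Sigma\cap\{z\le t\}$ and $\Sigma\cap\{z\ge t\}$ has at most two components by the maximum principle, hence Euler characteristic at most $2$. Their intersection consists of two arcs and some circles, so the two characteristics add up to $2$. Therefore $0\le\chi(\Sigma\cap\{z\le t\})\le2$. The critical points in this range are interior, and they are isolated saddles because the levels of $z$ are minimal. So this characteristic drops by at least $1$ at each critical value, which proves the claim.

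Let $g_\pm$ be the hyperbolic sine of the signed distance to the vertical plane through $\eta_\pm$, positive over the interior of $\Omega^0$. By Lemma~\ref{barrier}(1) and the maximum principle, $\Acal\subset\{|z|\le h\}$ and $g_\pm\ge c$ on $\Acal$, for some $c>0$. We may assume that $c\le\min(1,\sinh a)$.

Let $L>h$, and suppose that the oscillation exceeds $6L+4$. The waist is connected, so the range of $z$ on it contains an interval $[t-L,t+L]\subset(2-n,n-2)$ of regular values. Each component $S$ of $\Sigma\cap\{|z-t|\le L\}$ is the product of this interval with a circle or an arc. Exactly two components are strips. They join the four sides in pairs, and not diagonally, since they are disjoint. We attach to $S$ a linear function $f$:
\[
\begin{array}{ll}
f=F & \text{if $S$ meets no side},\\
f=\sinh d_i & \text{if $S$ joins the two sides in $P_i$},\\
f=g_+\ (\text{resp. }g_-) & \text{if $S$ joins the sides at the upper (resp. lower) endpoints of $J_1$ and $J_2$}.
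\end{array}
\]
In each case $f\le0$ on the sides that $S$ meets. Moreover $S$ enters only the cusps which contain these sides, and $f$ is bounded above on the part of $\Oh\times\R$ outside the other cusps. So $f\le M$ on $S$, with $M$ independent of $J$, $n$ and $L$. Lemma~\ref{mp}(1) gives
\[
f\le M\,\frac{\cosh\varepsilon(z-t)}{\cosh\varepsilon L}\quad\text{on }S .
\]
Fix $L$ so large that the right side is less than $c$ for $|z-t|\le h$.

The first case is then impossible, because $F\ge1$. If the two strips are of the second kind, then $d<a$ on $\Sigma\cap\{z=t\}$, so this level misses the waist. This contradicts the choice of $t$. If they are of the third kind, then $\min(g_+,g_-)<c$ on $\Sigma\cap\{|z-t|\le h\}$, so $\Sigma$ misses $\T_t\Acal$. This contradicts \eqref{meets}. Hence we can take $H=6L+4$.
\end{proof}

Let $z_0=z_0(J,n)$ be the height of some point of the waist.

\begin{cor}\label{graph}
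We have $d\le Ce^{-\varepsilon|z-z_0|}$ on $\Sigma$. There is a constant $Z>H$ such that, with $E=\{|y|\ge Y\}\cup\{|z-z_0|\ge Z\}$, the set $\Sigma'\cap E$ consists of graphical points. It is the union of two graphs $x=u_i(y,z)$ over $(J_i\times[2-n,n-2])\cap E$, with $u_1<0<u_2$.
\end{cor}

\begin{proof}
Consider $\sinh d_i$ on the annulus between $\Gamma^i$ and the waist. It vanishes on $\Gamma^i$. On the waist it is at most $\sinh a\cosh Y$, and there $|z-z_0|\le H$. Lemma~\ref{mp}(1), with $\psi=Ce^{\varepsilon(z-z_0)}$ and with $\psi=Ce^{-\varepsilon(z-z_0)}$, gives the decay of $d$. So all points of $\Sigma'\cap E$ are graphical if $Z$ is large.

It remains to count the sheets on each level $\{z=t\}$. If $|t-z_0|\ge Z$, then $y$ is strictly monotone and $x\neq0$ along every component of the level. So the level consists of two arcs, one over each $J_i$. If $|t-z_0|<Z$, the level meets a cusp in one arc when the cusp contains a side, and does not meet it otherwise.
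\end{proof}

\begin{rem}\label{core}
Let $S\subset\Sigma$ be a compact subsurface which contains the waist in its interior and has exactly two boundary curves, one on each side of the waist. Then $S$ is an annulus. Indeed, the waist is not null-homologous in $\Sigma$, so its component in $S$ has a boundary curve on each side. Thus $S$ is a connected planar surface with two boundary curves.
\end{rem}

\subsection{The position of the neck}

\begin{prop}\label{flux}
For fixed $J$, we have $n-|z_0(J,n)|\to\infty$ as $n\to\infty$.
\end{prop}

\begin{proof}
Suppose that $n-z_0$ is bounded along a subsequence; the case of $n+z_0$ is the same. By Corollary~\ref{graph} and Remark~\ref{core}, the surfaces
\[
S_n=\T_{-n}\bigl(\Sigma_{J,n}\cap\{z\ge z_0-Z-1\}\bigr)
\]
are annuli, and they stay in a compact set. By \eqref{unif} and Lemma~\ref{flat}, the functions $u_i$ are bounded in $C^2$, so $\partial S_n$ has bounded length and total curvature. Lemma~\ref{mp}(2) bounds the area and total curvature of $S_n$. Then Proposition~\ref{curv}(2) bounds $|A|$ where $z\ge-2$, and \eqref{unif} bounds it on the rest of $S_n$. A subsequence converges to an annulus in $\{|x|\le a\}$ which meets $\{x=0\}$. By Hopf's lemma, the limit is transverse to $P_1$ and $P_2$ along the caps.

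Let $\theta$ be the angle between the outer conormals of $\Sigma_{J,n}$ and of the disks $D^i$. The flux of $\xi$ through the two upper caps is $\int\cos\theta\,|dy|$. By transversality, it tends to a number less than $\ell(J_1)+\ell(J_2)$. The field $\xi$ is Killing and tangent to the sides, so this flux equals the upward flux through $\Sigma_{J,n}\cap\{z=0\}$. But $z_0\to\infty$. By Corollary~\ref{graph} and Lemma~\ref{flat}, near $\{z=0\}$ the annuli converge in $C^1$ to the two strips $J_i\times\R\subset P_i$. So the flux tends to $\ell(J_1)+\ell(J_2)$, a contradiction.
\end{proof}

\section{Complete annuli and examples of Riemann type}\label{s6}

\begin{proof}[\bf Proof of Theorem \ref{general}]
For large $k$, set $J_i^k=I_i\cap[-k,k]$. By Proposition~\ref{flux} we can choose $n_k$ with $n_k-|z_0(J^k,n_k)|\ge k$. Let $\Sigma^k$ be the vertical translate of $\Sigma_{J^k,n_k}$ for which $z_0=0$. By \eqref{unif}, Lemma~\ref{flat} and elliptic regularity, the two graphs of Corollary~\ref{graph} subconverge smoothly on compact sets to minimal graphs over $(I_i\times\R)\cap E$.

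The surfaces $\Sigma^k\cap\{|y|\le Y+1,\ |z|\le Z+1\}$ are annuli by Remark~\ref{core}. Their two boundary curves lie over the boundaries of the rectangles $(I_i\cap[-Y-1,Y+1])\times[-Z-1,Z+1]$, and have bounded length. So these annuli have bounded area by Lemma~\ref{mp}(2), and bounded curvature by \eqref{unif}. They subconverge to a compact annulus.

This annulus and the two limit graphs form a properly immersed minimal surface $\Sigma\subset\Oh\times\R$. It has the required boundary, and it is homeomorphic to the connected sum of $\gamma_1\times\R$ and $\gamma_2\times\R$. It is connected and meets $\{x=0\}$, so its interior avoids $P_1\cup P_2$. Points with $|z|$ large have one preimage, so $\Sigma$ is embedded by Remark~\ref{conv}.

By \eqref{cusp}, Corollary~\ref{graph} and Lemma~\ref{flat}, both $d$ and $|\nabla d|$ tend to zero at infinity on $\Sigma$, and the angle between $\partial_x$ and $\Sigma$ is bounded from below there. Compose the graph map $(y,z)\mapsto(u_i(y,z),y,z)$ with the nearest point projection onto $P_i$. The result fixes the boundary lines, and it tends to the identity in $C^1$ at infinity. It is therefore a diffeomorphism between complements of compact subsets of $\gamma_i\times\R$. So $\Sigma$ is there the normal graph of the function $d$.
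\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
The distance $l$ between the points $(-a,m)$ and $(a,m)$ of $\Hh$ satisfies $\sinh(l/2)=\sinh a\cosh m=\sinh m$. So the quadrilateral spanned by $\gamma_1'$ and $\gamma_2'$ has four equal sides. Moving one vertex outward along $\gh_1$ by $s>0$ lengthens that side by $s$, and the adjacent side by less than $s$. Hence \eqref{hyp} can be satisfied whenever each $\gamma_i$ is a geodesic or a half-geodesic containing $\gamma_i'$.

We apply Theorem~\ref{general} to two geodesics for $\Sigma_1$, to a half-geodesic and a geodesic for $\Sigma_2$, and to two half-geodesics, with either choice of directions, for $\Sigma_3$. These surfaces are proper, hence complete, and their interiors are annuli. A geodesic $\gh$ ultraparallel to $\gh_1$ and $\gh_2$ is at positive distance from both. Since $d\to0$ at infinity, the intersection with $\gh\times\R$ is compact.

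The projection of each surface to $\Hh$ accumulates at infinity only at the ideal endpoints of $\gamma_1$ and $\gamma_2$. Conversely, let $y\in I_i$ with $|y|>Y$. The curve $z\mapsto(u_i(y,z),y,z)$ has bounded projection, so it attains every height of the cylinder model. As $|y|\to\infty$, this projection converges to an ideal endpoint of $\gamma_i$. So the boundary at infinity is exactly the stated union of vertical lines.

The rotation $\sigma_i$ preserves $P_i$, exchanges its two sides, and exchanges its two halves bounded by $\{p_i\}\times\R$. Hence the images of the slab $\{|x|\le a\}$ under $\langle\sigma_1\rangle$ or $\langle\sigma_1,\sigma_2\rangle$ form a chain with disjoint interiors. The chain is locally finite, because each slab has width $2a$. The interiors of $\Sigma_2$ and $\Sigma_3$ lie in the open slab. So, by Schwarz reflection, $\widetilde\Sigma_2$ and $\widetilde\Sigma_3$ are properly embedded minimal surfaces without boundary, with the stated quotients.

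Along each axis of rotation, two graphs over half-planes join into one graph over a vertical plane, outside a compact set. Thus $\widetilde\Sigma_2$ is a connected sum of three planes, with ends asymptotic to $P_2$, $P_1$ and $\sigma_1P_2$. Likewise $\widetilde\Sigma_3$ is an infinite chain of planes, each joined to the next by one neck, with an end asymptotic to each image of $P_1$ and $P_2$. Both surfaces have genus zero. Finally, $\widetilde\Sigma_3$ is invariant under $\sigma_2\sigma_1$, which covers a hyperbolic translation along the geodesic through $p_1$ and $p_2$.
\end{proof}

\end{document}
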